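# The Local Solutions of the Modified Classical Yang-Baxter Equation on Pseudo-Differential Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local, translation invariant solutions of the modified classical Yang-Baxter (MCYB) equation on the Lie algebra $\Xi$ of scalar pseudo-differential operators on the circle. No grading or skew symmetry is assumed. Every solution squares to the identity and, up to sign and gauge, every nontrivial solution lies in one of four explicit classes. Three of them contain the KP, modified KP and Harry Dym R-matrices. The fourth appears to be new. It splits $\Xi$ into two copies of the algebra of skew-adjoint operators and defines a Manin triple. We also find all local solutions of the spin-graded equation of Saidi and Sedra.

## 1. Introduction

This paper concerns the R-matrices that can be used in the Adler-Kostant-Symes (AKS) scheme [1,2] on the algebra $\Xi$ of pseudo-differential operators. Three are classical. They come from cutting an operator at the order $\ell=0,1,2$, and they give the KP, modified KP and Harry Dym hierarchies [3,4,5]. In [6], Saidi and Sedra added the conformal spin to this picture. They obtained three graded MCYB equations, with a solution for each, and proposed them as a way to classify integrable systems.

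Further solutions have been found by ansatz. Szablikowski and Błaszak [7] gave one-parameter deformations for $\ell=0$ and $\ell=1$. The first goes back to [8], and the second was related to the Harry Dym hierarchy in [9]. The Hamiltonian side of the theory was developed in [10]. Classification results exist for smaller algebras, such as the Witt and Virasoro algebras [11] and conformal algebras of Block type [12]. We know of none for $\Xi$.

Here we give the complete list of local solutions on $\Xi$ (Proposition 2). It contains a class that is not gauge equivalent to any of the solutions above. We then obtain the complete list for the spin-graded algebra of [6] (Proposition 4).

## 2. Generalities on local operators and their symbols

In this section we define local operators and rewrite them as maps on a space of Laurent series. We then describe the gauge group and prove two facts about subalgebras. The calculus is that of the Lie conformal algebra $gc_1$ [13], extended to negative orders.

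### 2.1 The space $\mathcal L$ of symbols

The elements of $\Xi$ are the series $L=\sum_{i\le n}u_i(x)\partial^i$ with smooth, complex, $2\pi$-periodic coefficients. We write $\Xi_{\le n}$ for those of order at most $n$, and $\mathcal D$ for the differential operators. A linear map $R:\Xi\to\Xi$ is called **local** if

$$R\Big(\sum_i u_i\partial^i\Big)=\sum_j\Big(\sum_i r_{ji}(\partial_x)u_i\Big)\partial^j, \tag{2.1}$$

where the $r_{ji}$ are polynomials with constant coefficients and, for each $n$, only finitely many $r_{ji}$ with $i\le n$, $j\ge -n$ are nonzero. Thus each coefficient of $R(L)$ is a finite differential expression in the coefficients of $L$, with no explicit dependence on $x$. Translation invariance is part of this definition.

Put $V=\mathbb C((\xi^{-1}))$ and $\mathcal L=\mathbb C[k]((\xi^{-1}))$. The order of a series is its degree in $\xi$, and the order of $0$ is $-\infty$. The subspaces $V_n$, $\mathcal L_n$ of series of order at most $n$ define the topology. A series is monic if its leading coefficient is $1$. A prime denotes $\partial_\xi$, and $a(\mu)\in V$ is the value of $a\in\mathcal L$ at $k=\mu$.

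For $a\in V$ let $\langle a\rangle_\mu=e^{\mu x/2}a(\partial)e^{\mu x/2}$ be the operator with Weyl symbol $a$ and momentum $\mu$. The rule $R\langle a(\mu)\rangle_\mu=\langle (Ra)(\mu)\rangle_\mu$ identifies local operators with continuous $\mathbb C[k]$-linear maps of $\mathcal L$. In this language:

- the left ideal $\mathcal D\,p(\partial)$ becomes $p(\xi-\frac k2)\,\mathbb C[k,\xi]$;
- the formal adjoint becomes $\xi\mapsto-\xi$.

The commutator is $[\langle a\rangle_\lambda,\langle b\rangle_\mu]=\langle [a,b]_{\lambda,\mu}\rangle_{\lambda+\mu}$, where

$$[a,b]_{\lambda,\mu}=a(\xi+\tfrac\mu2)\,b(\xi-\tfrac\lambda2)-a(\xi-\tfrac\mu2)\,b(\xi+\tfrac\lambda2). \tag{2.2}$$

For $a,b\in\mathcal L$ this bracket is applied to $a(\lambda)$ and $b(\mu)$. Two special cases will be used throughout:

$$[\xi^n,\xi^{n'}]_{\lambda,\mu}\in(n\mu-n'\lambda)\,\xi^{n+n'-1}+V_{n+n'-2}, \tag{2.3}$$

$$[h,b]_{0,\mu}=\mu\,(\delta h)(\mu)\,b,\qquad \delta h=\frac{h(\xi+\frac k2)-h(\xi-\frac k2)}{k}\in\mathcal L. \tag{2.4}$$

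Note that $(\delta h)(0)=h'$. If $h$ is monic of order $n\neq0$, then $\delta h$ has leading term $n\xi^{n-1}$.

### 2.2 The gauge group

The gauge group is generated by two kinds of local automorphisms of $\Xi$. The first is the shift $\xi\mapsto\xi+c$, which is the conjugation $L\mapsto e^{-cx}Le^{cx}$. The second is multiplication of symbols by

$$g_\psi=\exp\int_{\xi-k/2}^{\xi+k/2}\psi(t)\,dt=1+\alpha k\,\xi^{-1}+\cdots,\qquad \psi=\alpha\xi^{-1}+\cdots\in V_{-1}. \tag{2.5}$$

This is conjugation by an operator $\partial^\alpha(1+w_1\partial^{-1}+\cdots)$ with constant coefficients and complex order $\alpha$ (see [14] for such operators). Every gauge transformation is a shift followed by some $g_\psi$, and $g_\psi(0)=1$. Two local operators are **equivalent** if they differ by conjugation with a gauge transformation and possibly a sign.

**Lemma 1.** *If $g\in1+\mathcal L_{-1}$ satisfies*

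$$g(\lambda,\xi+\tfrac\mu2)\,g(\mu,\xi-\tfrac\lambda2)=g(\lambda+\mu,\xi), \tag{2.6}$$

*then $g=g_\psi$ for some $\psi\in V_{-1}$.*

*Proof.* Let $\phi=\log g$. Eq. (2.6) gives $\phi(0)=0$. Differentiating its logarithm in $\lambda$ at $\lambda=0$ gives $(\partial_k+\frac12\partial_\xi)\phi=\psi(\xi+\frac k2)$, with $\psi=(\partial_k\phi)(0)\in V_{-1}$. These two conditions determine the expansion of $\phi$ in powers of $k$, and $\log g_\psi$ satisfies both. ∎

### 2.3 Local subalgebras

Let $M\subset\mathcal L$ be the image of a continuous $\mathbb C[k]$-linear projection, and put $M(\mu)=\{a(\mu):a\in M\}$. Then $M$ is closed, and $a\in M$ as soon as $a(\mu)\in M(\mu)$ for all $\mu\ne0$. We call $M$ a **local subalgebra** if $[M(\lambda),M(\mu)]_{\lambda,\mu}\subset M(\lambda+\mu)$ for all $\lambda,\mu\in\mathbb C$.

**Lemma 2.** *Let $M$ be a local subalgebra.*

*i) $(\delta h)M\subset M$ for every $h\in M(0)$.*

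*ii) If $M$ has elements of orders $n$ and $n'$ with $n+n'\neq0$, then $M$ and $M(0)$ have monic elements of order $n+n'-1$.*

*Proof.* Part i) follows from Eq. (2.4). For ii), let $a,b$ be the two elements, with leading coefficients $q_a(k)$, $q_b(k)$. For each fixed $\lambda$ the series $[a,b]_{\lambda,k-\lambda}$ lies in $M\cap\mathcal L_{n+n'-1}$. By Eq. (2.3) its coefficient at $\xi^{n+n'-1}$ is

$$q_a(\lambda)\,q_b(k-\lambda)\,\big(nk-(n+n')\lambda\big).$$

As $\lambda$ varies, these polynomials in $k$ have no common zero. They therefore generate the unit ideal. ∎

## 3. The AKS scheme and the four classes of solutions

We first recall the scheme and state the classification. The proof solves the equation at zero momentum and then recovers the dependence on the momentum. The spin-graded equation is treated last.

### 3.1 The standard AKS scheme

The MCYB equation is

$$[RX,RY]-R\big([RX,Y]+[X,RY]\big)=-[X,Y]. \tag{3.1}$$

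It makes $\frac12([RX,Y]+[X,RY])$ a second Lie bracket and leads to the commuting Lax flows $\partial L/\partial t_n=[R(L^n),L]$. If $\Xi=\Xi_+\oplus\Xi_-$ is a sum of two subalgebras, the difference of the two projections is a solution [2]. The classical examples are $R_\ell(L)=L_{\ge\ell}-L_{<\ell}$ for $\ell=0,1,2$.

As in [2], we attach to $R$ the subspace

$$\mathfrak d=\{((R+1)a,(R-1)a)\}=\{(y_+,y_-):R(y_+-y_-)=y_++y_-\}. \tag{3.2}$$

Substituting $y_\pm=[(R\pm1)X,(R\pm1)Y]$ in the second description gives Eq. (3.1). So $R$ is a solution exactly when $\mathfrak d$ is closed under the componentwise bracket.

For local $R$ we regard $\mathfrak d$ as a closed submodule of $\mathcal L^2$. Each coefficient of Eq. (3.1) is a bidifferential identity with constant coefficients. On Fourier modes it is polynomial in the two momenta, so it extends to all complex momenta. Hence Eq. (3.1) is equivalent to

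$$[\mathfrak d(\lambda),\mathfrak d(\mu)]_{\lambda,\mu}\subset\mathfrak d(\lambda+\mu),\qquad\lambda,\mu\in\mathbb C. \tag{3.3}$$

By Eq. (2.4), this implies

$$(\delta h)\,\mathfrak d\subset\mathfrak d\qquad\text{for all }h\in\mathfrak d(0), \tag{3.4}$$

with products taken componentwise.

### 3.2 Four classes of R-matrices

Let $\mathfrak o$ be the Lie algebra of skew-adjoint operators in $\Xi$, and put $\mathfrak o_c=e^{-cx}\,\mathfrak o\,e^{cx}$. Its symbols are the series that are odd in $\xi+c$. In the following table $f$ runs over all functions.

| Class | $\Xi_+$ | $\Xi_-$ | Parameter |
|---|---|---|---|
| I | $\mathcal D$ | $\{f\partial^{-1}-\epsilon(\partial_x)f\}+\Xi_{\le-2}$ | a polynomial $\epsilon$ |
| II | $\mathcal D\,\partial$ | $\{f(1-\epsilon\partial)\}+\Xi_{\le-1}$ | $\epsilon\in\mathbb C$ |
| III | $\mathcal D\,(\partial^2-\epsilon)$ | $\Xi_{\le1}$ | $\epsilon\in\mathbb C$ |
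| IV | $\mathfrak o_c$ | $\mathfrak o_{-c}$ | $c\in\mathbb C$, $c\ne0$ |

Class I with constant $\epsilon$ and class II are the deformations of [7,8]. The subalgebras $\mathcal D\,p(\partial)$ and the skew-adjoint subalgebras are well known individually [13]. We have not found the decomposition IV in the literature.

**Proposition 1.** *Each row is a decomposition of $\Xi$ into two subalgebras. The corresponding local solutions of Eq. (3.1) are*

$$R_{\rm I}(L)=R_0(L)+2\epsilon(\partial_x)u_{-1},\qquad R_{\rm II}(L)=R_1(L)+2\epsilon\, u_0\,\partial, \tag{3.5}$$

$$R_{\rm III}(L)=R_2(L)-2\sum_{j\ge1}\epsilon^j(u_{2j}+u_{2j+1}\partial), \tag{3.6}$$

$$R_{\rm IV}(a)=\coth(c\,\partial_\xi)\,a_{\rm even}+\tanh(c\,\partial_\xi)\,a_{\rm odd}. \tag{3.7}$$

*In Eq. (3.7), $a$ is the Weyl symbol and $\partial_\xi^{-1}$ denotes the odd primitive of an even series.*

*Proof.* i) In the first three rows $\Xi_+$ is a left ideal of $\mathcal D$. The spaces $\Xi_-$ are subalgebras because $[\Xi_{\le0},\Xi_{\le0}]\subset\Xi_{\le-2}$, $[\Xi_{\le1},\Xi_{\le n}]\subset\Xi_{\le n}$ and

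$$[f(1-\epsilon\partial),g(1-\epsilon\partial)]=\epsilon\,(f_xg-fg_x)(1-\epsilon\partial).$$

Division with remainder shows that the sums are direct and gives Eqs. (3.5) and (3.6).

ii) For the last row we must write $a=e^{c\partial_\xi}F+e^{-c\partial_\xi}G$ with $F,G$ odd. This means

$$a_{\rm odd}=\cosh(c\partial_\xi)(F+G),\qquad a_{\rm even}=\sinh(c\partial_\xi)(F-G).$$

The operator $\partial_\xi$ lowers the order and maps odd series bijectively onto even ones. Hence there is a unique solution $F,G$, and it depends continuously on $a$. The difference $e^{c\partial_\xi}F-e^{-c\partial_\xi}G$ is Eq. (3.7). ∎

**Proposition 2 (main result).** *Every local solution of Eq. (3.1) is $\pm1$ or is equivalent to one of $R_{\rm I}$, $R_{\rm II}$, $R_{\rm III}$, $R_{\rm IV}$. The class and the parameter are unique, apart from $c\mapsto-c$ in class IV.*

### 3.3 The equation at zero momentum

Call a closed subspace $\mathfrak s\subset V^r$, $r=1,2$, **admissible** if $\mathfrak s'\mathfrak s\subset\mathfrak s$. By Eq. (3.4) at $k=0$, the space $\mathfrak d(0)$ is admissible. Let $A(\mathfrak s)$ be the closed unital algebra generated by $\mathfrak s'$. Then $\mathfrak s$ is an $A(\mathfrak s)$-module. Consider the following condition, which is empty for $r=1$:

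$(*)$ *If all components of an element of $A(\mathfrak s)$ lie in $V_0$, they have the same constant term.*

**Lemma 3.** *Let $\mathfrak s$ be admissible and satisfy $(*)$. Suppose that $A=A(\mathfrak s)$ contains an element $z$ with all components of positive order, and a nonzero element with all components of negative order. Then*

$$\mathfrak s=\eta\;\mathbb C((\gamma\eta^{-d})),\qquad\eta=(\xi+c_1,\dots,\xi+c_r),$$

*for some integer $d\ge1$, constants $c_\nu$ and $\gamma\in(\mathbb C^\times)^r$.*

*Proof.* i) Let $t\in A$ be nonzero with all components of negative order. Choose positive integers $i,j$ with $i/j=\min_\nu(-\operatorname{ord}t_\nu/\operatorname{ord}z_\nu)$. The components of $z^it^j$ lie in $V_0$, and one has order zero. By $(*)$, $z^it^j$ is a nonzero constant plus an element of $V_{-1}^r$, so it is invertible in $A$. Thus $t$ is invertible, and its vector of orders is proportional to that of $z$.

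The same applies to $ut^N$ for any nonzero $u\in A$ and large $N$. So $A$ is a field whose vectors of orders form a cyclic group. Choose $\tau\in A$ whose orders $-d_\nu<0$ generate this group. By $(*)$ and closedness, $A=\mathbb C((\tau))$.

ii) For $h\in\mathfrak s$ we have $\tau'h=(\tau h)'-\tau h'\in A$. Since $\mathfrak s$ is a nonzero vector space over $A$, we get $\mathfrak s=h_0A$ with $h_0=\tau/\tau'$. The constant terms of $h_0'\in A$ are $-1/d_\nu$, so all $d_\nu$ equal one number $d$.

Write $h_0'=\sigma(\tau)=-1/d+\sigma_1\tau+\cdots$. For $f\in\mathbb C[[\tau]]$ we have

$$(h_0f)'=\sigma f+\tau\,df/d\tau.$$

We solve $(h_0f)'=1$ term by term. The coefficient $f_j$ enters with the factor $j-1/d$, which vanishes only for $j=d=1$. In that case the equation reads $\sigma_1=0$, and this holds because a derivative has no $\xi^{-1}$ term. We obtain $\eta=h_0f\in\mathfrak s$ with $\eta'=1$, and $\mathfrak s=\eta A$.

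iii) For $u\in A$ we have $\eta u'=(\eta u)'-u\in A$. A closed subspace stable under $\eta\partial_\xi$ contains each term in the $\eta$-expansion of each of its elements. Indeed, polynomials in $\eta\partial_\xi$ remove any finite set of the other terms. Thus $A$ contains the leading term $\gamma\eta^{-d}$ of $\tau$, which can replace $\tau$. ∎

We shall also use the following observation, in $V^2$ and in $\mathcal L^2$. If the components of $z$ have order at most zero and constant terms $1$ and $0$, then

$$1-(1-z^n)^n\longrightarrow(1,0)\qquad(n\to\infty). \tag{3.8}$$

**Proposition 3.** *For a local solution $R$ we have $\mathfrak d(0)=S_+\times S_-$ with $V=S_+\oplus S_-$. After replacing $R$ by $-R$ if necessary, one of the following holds:*

*(a) $S_-=0$;*

*(b) $S_+=p\,\mathbb C[\xi]$ for a monic polynomial $p$ of degree $\ell\le2$, and $S_-\subset V_1$;*

*(c) $S_\pm$ is the space of series odd in $\xi+c_\pm$, where $c_+\ne c_-$.*

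*Proof.* i) *Splitting.* Put $\mathfrak s=\mathfrak d(0)$. The map $\pi(y_+,y_-)=y_+-y_-$ is a homeomorphism from $\mathfrak s$ onto $V$. Suppose that $(*)$ holds, and take $h\in\mathfrak s$ with $\pi(h)=\xi$. If the components of $h$ were in $V_1$, then $h'$ would violate $(*)$. So both components of $h'$ have positive order. By continuity $\mathfrak s$ also has nonzero elements in $V_{-1}^2$, and their derivatives have negative order.

Lemma 3 now shows that $\mathfrak s$ has the topological basis

$$b_j=\big(\gamma_+^j(\xi+c_+)^{1-dj},\ \gamma_-^j(\xi+c_-)^{1-dj}\big),\qquad j\in\mathbb Z.$$

Since $\pi(b_0)\ne0$, we have $c_+\ne c_-$.

- If $d=1$, both $\pi(b_0)$ and $\pi(b_1)$ are constants, so $\pi$ is not injective.
- If $d\ge2$, the order of $\pi(b_j)$ is $-dj$ when $\gamma_+^j=\gamma_-^j$, and $1-dj$ otherwise. These orders decrease strictly with $j$ and none equals $1$, so $\pi$ is not surjective.

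Hence $(*)$ fails. Eq. (3.8) gives $(1,0)\in A(\mathfrak s)$, so $\mathfrak s=S_+\times S_-$ with $S_\pm$ admissible and $V=S_+\oplus S_-$.

ii) *Types.* An admissible $S\subset V$ is of one of three types.

- *Bounded:* $S\subset V_1$.
- *Discrete:* $S$ is not bounded and $A(S)\cap V_{-1}=0$. Then $S\cap V_0\subset\mathbb C$.
- *Field type:* all other cases. By Lemma 3, $S=(\xi+c)\,\mathbb C(((\xi+c)^{-d}))$.

The spaces $S_\pm$ are not both bounded. If one is bounded and the other is of field type, then $d=1$ and we are in case (a).

iii) *$S_-$ bounded and $S_+$ discrete.* Since $S_++V_1=V$, the space $S_+$ has an element of order two. So $A(S_+)$ has a monic element $y$ of order one, and $A(S_+)=\mathbb C[y]$ because $A(S_+)\cap V_0=\mathbb C$. Let $p\in S_+$ be monic of least order $\ell\in\{0,1,2\}$. Then $S_+=p\,\mathbb C[y]$, and both $p'$ and $py'=(py)'-p'y$ lie in $\mathbb C[y]$.

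- If $\ell=0$, then $p=1$ and $y'=1$.
- If $\ell=1$, then $p'=1$ and $py'=y+b$. So $(y+b)/p$ is constant and $y+b=p$.
- If $\ell=2$, take $y=p'/2$. Then $pp''=\frac12p'^2+bp'+b_0$, and differentiation gives $pp'''=bp''$. The left side has order at most $-2$, while $p''$ has order zero. Hence $b=0$ and $p'''=0$.

In each case $p$ and $y$ are polynomials, which gives (b).

iv) *Neither is bounded.* If $S_+$ were discrete, continuity of the projection would make $S_-$ open. Then $S_-$ would be of field type with $d=1$, forcing $S_+=0$. So both spaces are of field type, with $d_\pm\ge2$ and $c_+\neq c_-$.

Write $\xi^2=a_++a_-$ with $a_\pm\in S_\pm$. The orders in $S_\pm$ are congruent to $1$ modulo $d_\pm$, so neither term has order two. They must have a common order $n>2$, and $a_\pm\in\pm q\,(\xi+c_\pm)^n+V_{n-2}$ with $q\ne0$. Their sum has order exactly $n-1$. Thus $n=3$ and $d_\pm=2$, which is (c). ∎

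### 3.4 Proof of the main result

i) *$R$ is an involution.* In every case of Proposition 3, one of $S_\pm$ contains a monic element $h$ of order one. By Eq. (3.4), $\mathfrak d$ is stable under $(\delta h,0)$ or under $(0,\delta h)$, where $\delta h\in1+\mathcal L_{-1}$. By Eq. (3.8) it is stable under $(1,0)$. Therefore

$$\mathcal L=M_+\oplus M_-,\qquad M_\pm=\ker(R\mp1),$$

and the $M_\pm$ are local subalgebras with $M_\pm(0)=S_\pm$. In case (a), $M_-\subset k\mathcal L$. Since $M_-$ is a direct summand, $M_-=kM_-$, so $M_-=0$ and $R=1$.

ii) *Case (b): the subalgebra $M_+$.* The space $S_+$ contains a quadratic polynomial, so Lemma 2 i) gives $\xi M_+\subset M_+$. Lemma 2 ii) with $n=n'$ shows that $M_+\cap\mathcal L_{-1}=0$ and $M_-\subset\mathcal L_1$. By continuity of the projection, $M_-$ is open.

The least order in $M_+$ is attained by a monic element $m$. If that order is $2$, this follows from $M_++\mathcal L_1=\mathcal L$. If it is $0$ or $1$, then $M_+$ has an element of order one and Lemma 2 ii) applies. Hence $M_+=m\,\mathbb C[k,\xi]$ and $m(0)=p$.

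Write $[m,m]_{\lambda,\mu}=\Pi_1-\Pi_2$ for the two terms of Eq. (2.2). Then

$$\mu\,\Pi_1=[\xi m,m]_{\lambda,\mu}-(\xi-\tfrac\mu2)[m,m]_{\lambda,\mu}\in m(\lambda+\mu)\,\mathbb C[\xi].$$

So $F=\Pi_1/m(\lambda+\mu)$ is a polynomial in $\lambda,\mu,\xi$. Introduce the variables

$$y_1=\xi+\tfrac{\lambda+\mu}2,\qquad y_2=\xi+\tfrac{\mu-\lambda}2,\qquad y_3=\xi-\tfrac{\lambda+\mu}2,$$

and write $m\{y,z\}=m(y-z,\frac{y+z}2)$. The definition of $F$ becomes

$$m\{y_1,y_2\}\,m\{y_2,y_3\}=m\{y_1,y_3\}\,F(y_1,y_2,y_3). \tag{3.9}$$

Reducing a product of three factors in two ways gives

$$F(y_1,y_2,y_3)\,F(y_1,y_3,y_4)=F(y_2,y_3,y_4)\,F(y_1,y_2,y_4). \tag{3.10}$$

Comparing degrees in $y_1$ and in $y_4$, we see that $F$ depends only on its middle argument. Setting $y_1=y_2=y_3$ in Eq. (3.9) gives $F=p(y_2)$.

It follows that $m/p(\xi-\frac k2)$ satisfies Eq. (2.6), so it equals some $g_\psi$ by Lemma 1. After a gauge transformation we may assume that $M_+$ is $\mathcal D\,p(\partial)$, with $p=1$, $\xi$ or $\xi^2-\epsilon$.

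iii) *Case (b): the subalgebra $M_-$.* If $\ell=2$, then $\mathcal L_1$ is a complement of $M_+$ containing $M_-$. So $M_-=\mathcal L_1$, which is class III. Let $\ell\le1$.

*Suppose first that $M_-\subset\mathcal L_0$.* For $\ell=1$ the same argument gives $M_-=\mathcal L_0$, which is class II with $\epsilon=0$. For $\ell=0$ we have

$$M_-=\{a+\chi(a):a\in\mathcal L_{-1}\},$$

where $\chi:\mathcal L_{-1}\to\mathbb C[k]$ is $\mathbb C[k]$-linear and vanishes on an open subspace. Put $\chi_j=\chi(\xi^{-j})$, and suppose that the largest $n$ with $\chi_n\ne0$ is at least two. By Eq. (2.3),

$$[\xi^{-n}+\chi_n,\ \xi^{1-n}+\chi_{n-1}]_{\lambda,k-\lambda}\in(n-1)\lambda\chi_n(\lambda)\,\xi^{-n}+\mathcal L_{-n-1}.$$

This element lies in $M_-\cap\mathcal L_{-1}=\ker\chi$, yet $\chi$ does not vanish on it for generic $\lambda$. So only $\chi_1$ can be nonzero, and we obtain class I with $\epsilon=-\chi_1$.

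*Suppose next that $M_-$ has an element of order one.* By Lemma 2 ii) it has a monic one, $v$. Let $h=v(0)\in S_-$, and let $\eta=\xi+c$ be the polynomial part of $h$. If $h=\eta+b\eta^{-j}+\cdots$ with $j\ge1$, then

$$h+(hh'-h)/j\in S_-\cap(\eta+V_{-j-1}).$$

Iterating and using closedness, we get $\eta\in S_-$. Since $\eta\notin S_+$, this forces $\ell=1$.

Now $S_-$ is stable under $\eta\partial_\xi$, so it is topologically spanned by powers of $\eta$. All negative powers occur, because $S_-+\mathbb C[\xi]=V$. By Lemma 2 i), $M_-$ contains $v\,\delta(\eta^{-n})$ for every $n\ge1$. This element has order $-n$ and constant leading coefficient, so $\mathcal L_{-1}\subset M_-$.

The quotient $M_-/\mathcal L_{-1}$ is a complement of $\mathbb C[k](\xi-\frac k2)$ in $\mathcal L_1/\mathcal L_{-1}$. It has rank one and is generated by the class $\xi-\frac k2+\beta(k)$ of $v$. Complementarity means that $\beta$ is a nonzero constant. This is class II with $\epsilon=-1/\beta$.

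iv) *Case (c): each subalgebra separately.* Let $M$ be one of $M_\pm$, shifted so that $M(0)$ consists of the odd series. For odd $n$, the series $\delta\xi^n$ is even with leading term $n\xi^{n-1}$. By Lemma 2 i), $M$ is a module over the ring $\mathcal L^{\rm even}$ of all even series.

Lemma 2 ii) with $n=n'\ne0$ gives a monic element of odd order, and hence a monic element $m$ of order one. An element of even order in $M$ would then give one in $M(0)$, again by Lemma 2 ii). So all orders are odd, and $M=m\,\mathcal L^{\rm even}$.

Put $X_i=\Pi_i/m(\lambda+\mu)$, with $\Pi_i$ defined as in ii). For even $u\in V$, the series

$$[um,m]_{\lambda,\mu}/m(\lambda+\mu)=u(\xi+\tfrac\mu2)X_1-u(\xi-\tfrac\mu2)X_2$$

is even. This says that

$$u(\xi+\tfrac\mu2)\big(X_1(\xi)+X_2(-\xi)\big)=u(\xi-\tfrac\mu2)\big(X_2(\xi)+X_1(-\xi)\big).$$

The choices $u=1$ and $u=\xi^2$ give $X_1(\xi)=-X_2(-\xi)$. With $\bar m(k,\xi)=-m(k,-\xi)$, this is Eq. (2.6) for $m/\bar m$. Lemma 1 gives $m/\bar m=g_\psi^2$ for some $\psi$.

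The substitution $\xi\mapsto-\xi$ inverts $m/\bar m$. It also inverts $g_\psi$, since square roots in $1+\mathcal L_{-1}$ are unique. Hence $m/g_\psi$ is odd, and $M=g_\psi\,\mathcal L^{\rm odd}$.

v) *Case (c): the pair.* After a gauge transformation, iv) gives $M_+=\mathfrak o_c$ and $M_-=g_\psi\,\mathfrak o_{-c}$ with $c\ne0$. Write $1=a_++a_-$ with $a_\pm\in M_\pm$. The two terms have a common odd order $n\ge1$ and leading coefficients $\pm q(k)$. By Eq. (2.5), the coefficient of $\xi^{n-1}$ in their sum is $q(k)(2nc-\alpha k)\neq0$. Thus $n=1$ and $q(k)(2c-\alpha k)=1$, so $\alpha=0$.

Consequently $\psi=\phi'$ with $\phi\in V_{-1}$. The operator in Eq. (3.7) preserves $V_{-1}$, so $\phi=\phi_++\phi_-$ with $\phi_\pm\in V_{-1}$ odd in $\xi\pm c$. The series $g_{\phi_\pm'}=\exp(k\,\delta\phi_\pm)$ is even in $\xi\pm c$ and therefore preserves $\mathfrak o_{\pm c}$. Hence

$$(M_+,M_-)=g_{\phi_+'}\,(\mathfrak o_c,\mathfrak o_{-c}),$$

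which is class IV.

vi) *Uniqueness.* An equivalence changes the pair $(S_+,S_-)$ only by a shift and an exchange. This separates the four classes, determines $\epsilon$ in classes II and III, and determines $c$ up to sign. In class I, shifts preserve both subalgebras, while $g_\psi$ preserves $\mathbb C[k,\xi]$ only if $g_\psi=1$. So the polynomial $\epsilon$ is an invariant as well. ∎

### 3.5 The spin-graded equation

The algebra of [6] is $\widehat\Xi=\bigoplus_{s\in\mathbb Z}\Xi^{(s)}$. Here $\Xi^{(s)}$ is a copy of $\Xi$, formed by the operators $\sum u_{s-i}\partial^i$ in which $u_j$ has spin $j$. Spins add under multiplication.

A local operator preserves spin if each $r_{ji}$ in Eq. (2.1) is a multiple of $\partial_x^{\,i-j}$, and vanishes for $j>i$. Equivalently, it commutes with the dilations $(k,\xi)\mapsto(tk,t\xi)$. We consider $\widehat R=\bigoplus R^{(s)}$, where each $R^{(s)}$ is local and preserves spin. The $R^{(s)}$ may depend on $s$ in any way.

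**Proposition 4.** *The operator $\widehat R$ solves Eq. (3.1) on $\widehat\Xi$ if and only if both of the following hold.*

*i) $R^{(0)}$ is $\pm1$ or $\pm\operatorname{Ad}(\partial^\alpha)\,R_\ell\operatorname{Ad}(\partial^{-\alpha})$, with $\ell\in\{0,1,2\}$ and $\alpha\in\mathbb C$.*

*ii) Either $R^{(s)}=R^{(0)}$ for all $s$, or there is a fixed $\kappa=\pm1$ with $R^{(s)}=\kappa\operatorname{sign}(s)$ for all $s\ne0$.*

*Proof.* Each listed operator is an involution whose eigenspaces are subalgebras, so the conditions are sufficient. Conversely, let $\widehat R$ be a solution.

i) The operator $R^{(0)}$ is a solution on $\Xi$. Suppose it is not $\pm1$. Dilation invariance excludes case (c) and gives $p=\xi^\ell$ in case (b). The monic element $m$ of least order is unique, hence homogeneous, so $\psi=\alpha/\xi$. After conjugation by a power of $\partial$ and a change of sign, $R^{(0)}$ is in class I, II or III. Preservation of spin forces $\epsilon=0$. We may therefore assume that $R^{(0)}$ is $1$ or $R_\ell$.

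ii) Eq. (3.4) holds for each $\mathfrak d^{(s)}$, with $h\in\mathfrak d^{(0)}(0)$. As in Section 3.4, each $R^{(s)}$ is then an involution, and its eigenspaces satisfy $\xi M_+^{(s)}\subset M_+^{(s)}$.

Since $R^{(s)}$ is triangular with diagonal entries $\pm1$, each order occurs in exactly one eigenspace, and there it occurs with a monic element. Thus there is $n_s\in\mathbb Z\cup\{\pm\infty\}$ such that $M_+^{(s)}$ has exactly the orders $\ge n_s$ and $M_-^{(s)}=\mathcal L_{n_s-1}$. The values $n_s=\mp\infty$ mean $R^{(s)}=\pm1$. The proof of Lemma 2 ii) applies to brackets between sectors and gives three rules:

- if $n_s=-\infty$ and $n_{s'}<+\infty$, then $n_{s+s'}=-\infty$;
- if $n_s=+\infty$ and $n_{s'}>-\infty$, then $n_{s+s'}=+\infty$;
- if $n_s$ and $n_{s'}$ are finite, so is $n_{s+s'}$.

Suppose $n_1=-\infty$. Then $n_s=-\infty$ for all $s>0$. If $n_{-1}=+\infty$, we obtain the second alternative. Otherwise $n_0=-\infty$, then $n_{-1}=-\infty$, and $\widehat R=1$. The other cases in which $n_1$ or $n_{-1}$ is infinite are symmetric.

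iii) It remains to treat the case where all $n_s$ are finite. Then $M_+^{(s)}=m_s\,\mathbb C[k,\xi]$ with $m_s$ monic, and $m_0\{y_1,y_2\}=y_2^\ell$. The derivation of Eqs. (3.9) and (3.10) gives polynomials $F_{s,s'}$, monic in $\xi$, with

$$m_s\{y_1,y_2\}\,m_{s'}\{y_2,y_3\}=m_{s+s'}\{y_1,y_3\}\,F_{s,s'}(y_1,y_2,y_3), \tag{3.11}$$

$$F_{s,s'}(y_1,y_2,y_3)\,F_{s+s',s''}(y_1,y_3,y_4)=F_{s',s''}(y_2,y_3,y_4)\,F_{s,s'+s''}(y_1,y_2,y_4). \tag{3.12}$$

Let $d(s,s')\ge0$ be the degree of $F_{s,s'}$ in its first argument. Eq. (3.12) gives

$$d(s,s')+d(s+s',s'')=d(s,s'+s'').$$

Taking $s'=s''=0$ shows that $d(s,0)=0$. Taking $s''=-s'$ then shows that $d=0$. The third argument is treated symmetrically, so $F_{s,s'}$ is a monic polynomial in $y_2$ alone.

Separating variables in Eq. (3.12) gives $F_{s,s'}=F_{s,s'+s''}$ and $F_{s+s',s''}=F_{s',s''}$. Hence every $F_{s,s'}$ equals $F_{0,0}=y_2^\ell$. Setting $s'=0$ and then $s=0$ in Eq. (3.11), we find that $m_s/m_0$ depends on neither of its two arguments. Thus $m_s=m_0$ and $R^{(s)}=R^{(0)}$. ∎

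We end the section with four remarks.

**1.** The three graded operators of [6] are the restrictions to $s>0$, $s=0$ and $s<0$ of one solution in Proposition 4, namely $R^{(s)}=R_0$ for all $s$.

**2.** Proposition 2 also classifies the local Manin triples for the invariant form $\int\operatorname{res}(XY)\,dx$. On modes of opposite momenta this form is $2\pi\operatorname{res}_\xi(ab)$, which is gauge invariant. An involution is skew symmetric exactly when both eigenspaces are isotropic.

- In class I, $\mathcal D$ is isotropic, and the form on $\Xi_-$ reduces to a multiple of $\epsilon(\lambda)+\epsilon(-\lambda)$.
- In classes II and III, $\partial^{-1}\in\Xi_-$ pairs nontrivially with $1-\epsilon\partial$ and with $1$, respectively.
- In class IV, the product of two series odd in $\xi\pm c$ is even in $\xi\pm c$ and has no residue.

The skew symmetric local solutions are therefore those of class I with $\epsilon$ odd and those of class IV. The case $\epsilon=0$ is the standard triple underlying [14]. In the triple $(\Xi,\mathfrak o_c,\mathfrak o_{-c})$, the two isotropic subalgebras are conjugate to each other.

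**3.** The operator $R_{\rm IV}$ raises even orders by one. For example, $R_{\rm IV}(f)=(f\partial+\frac12f_x)/c$. It preserves $\mathcal D$, so the algebra of differential operators is itself the direct sum of $\mathcal D\cap\mathfrak o_c$ and $\mathcal D\cap\mathfrak o_{-c}$.

**4.** In classes I to III, $R-1$ takes values in $\Xi_{\le1}$, so the Lax flows do not raise the order of $L$. In class IV, take $L=u\partial^N+\cdots$ with $nN$ even. By Eq. (2.3),

$$[R_{\rm IV}(L^n),L]=\frac{u^nu_x}{c\,(nN+1)}\,\partial^{(n+1)N}+\cdots.$$

For $N=0$ the leading coefficient obeys the Hopf equations $u_{t_n}=u^nu_x/c$. For $N\ge1$ the order is not preserved. Hence a nontrivial local solution whose flows preserve $\Xi_{\le N}$, $N\ge1$, is equivalent to one in class I, II or III.

## 4. Conclusion

We have found all local solutions of the MCYB equation on $\Xi$, and all local spin-preserving solutions on its graded version. Within this setting, hierarchies of KP type arise only from the three classical R-matrices and the deformations in Eqs. (3.5) and (3.6). The remaining solution, Eq. (3.7), gives another Lie bialgebra structure on pseudo-differential operators.

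The proof uses constant coefficients and scalar symbols. It does not cover R-matrices that depend on $x$ or involve $\partial_x^{-1}$, nor the matrix and supersymmetric algebras.
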